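\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\cB}{\boldsymbol{\mathcal B}}
\newcommand{\cE}{\boldsymbol{\mathcal E}}
\newcommand{\vB}{\mathbf B}
\newcommand{\vD}{\mathbf D}
\newcommand{\vE}{\mathbf E}
\newcommand{\vK}{\mathbf K}
\newcommand{\vY}{\mathbf Y}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vh}{\mathbf h}
\newcommand{\vk}{\mathbf k}
\newcommand{\vn}{\mathbf n}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}

\begin{document}
\begin{titlepage}
\vspace*{4\baselineskip}
\begin{center}
{\Large\bf Derivation of Exact Quantum Thomas-Bargmann-Michel-Telegdi Equation for a Particle with Electric Dipole Moment}
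\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
An exact equation of spin precession is derived in closed form for a Dirac-Pauli particle with anomalous magnetic and electric dipole moments in arbitrary nonuniform and time-dependent fields. The equation is written in light-front time and involves no expansion in the Planck constant, the velocity, the fields or their gradients. Its classical limit is the generalized Thomas-Bargmann-Michel-Telegdi equation. The angular velocity contains only even powers of $\hbar$. Its leading quantum correction is found in full, including the terms quadratic and cubic in the fields. The exact equation of spin motion relative to the design orbit of a storage ring is also given.
\end{abstract}
\end{titlepage}

Storage ring experiments extract the magnetic and electric dipole moments (MDM and EDM) of a particle from the precession of its rest frame spin $\bz$. Their analysis rests on the Thomas-Bargmann-Michel-Telegdi (T-BMT) equation \cite{Thomas,BMT} with EDM terms \cite{Nelson}, which was derived explicitly by Fukuyama and Silenko \cite{FS}. It reads $d\bz/dt=\bO_s\times\bz$, where
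\be
\begin{split}
\bO_s=-\frac em\bigg[&\Big(G+\frac1\gamma\Big)\vB-\frac{\gamma G}{\gamma+1}(\vv\cdot\vB)\vv-\Big(G+\frac1{\gamma+1}\Big)\vv\times\vE\\
&+\frac\eta2\Big(\vE-\frac{\gamma}{\gamma+1}(\vv\cdot\vE)\vv+\vv\times\vB\Big)\bigg].
\end{split}
\label{classical}
\ee
We treat spin $1/2$, set $c=1$ and keep $\hbar$. The anomalous MDM is $\mu_a=e\hbar G/(2m)$, the EDM is $d=e\hbar\eta/(4m)$, and $\gamma=\epsilon/m$.

Equation (\ref{classical}) is the first term of a semiclassical expansion, and its known extensions to general fields are again expansions. Good \cite{Good} and Metodiev \cite{Metodiev} added the classical terms of first order in the field gradients, and Ref.~\cite{Metodiev} left the quantum terms open. Pomeransky and Khriplovich \cite{PK} included higher multipoles to first order in the field. The relativistic Foldy-Wouthuysen (FW) Hamiltonian was obtained to first order in $\hbar$ in Refs.~\cite{RPJ,PRA}, and its $\hbar^2$ correction was recently found for weak fields \cite{Leading}. To our knowledge, no exact closed form of the angular velocity has been given for general fields.

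In this letter we derive one. We show that the Dirac-Pauli equation implies
\be
\frac{d\langle\bs\rangle}{d\tau}=\langle\hat\bO\times\bs\rangle,\qquad \tau=t+z,
\label{main}
\ee
where $\bs$ is the light-front spin and $\hat\bO$ is the spin-independent operator (\ref{exact}) below. Its semiclassical expansion is
\be
\bO=\bO_0+\lambda^2\bO_2+\lambda^4\bO_4+\dots,\qquad \lambda\equiv\hbar/2 .
\label{series}
\ee
The term $\bO_0$ is equivalent to Eq.~(\ref{classical}), all odd orders vanish, and $\bO_2$ is given by Eq.~(\ref{Omega2}). We avoid the FW transformation by eliminating two components of the bispinor on a null plane. This device comes from light-front electrodynamics of a minimally coupled electron \cite{KS,NR}. It remains exact in the presence of both dipole moments.

Let us introduce
\be
\cB=\frac em\Big(G\vB+\frac\eta2\vE\Big),\qquad \cE=\frac em\Big(G\vE-\frac\eta2\vB\Big).
\ee
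With $\bP=-i\hbar\nabla-e\mathbf A$ and $\hat\epsilon=i\hbar\partial_t-e\Phi$, the Dirac-Pauli equation with the EDM term is \cite{RPJ}
\be
\hat\epsilon\,\psi=\left(\boldsymbol\alpha\cdot\bP+\beta m-\lambda\beta\boldsymbol\Sigma\cdot\cB+i\lambda\beta\boldsymbol\alpha\cdot\cE\right)\psi .
\label{DP}
\ee
We assume that the potentials are smooth and vanish outside a bounded region of space-time, which may contain the whole experiment. Their strength and rate of variation are not restricted. We also assume that at some time $\psi$ is smooth and rapidly decreasing, that is, it falls off with all its derivatives faster than any power of the distance.

In the chiral representation, $\psi=(R,L)$ and Eq.~(\ref{DP}) becomes
\be
\begin{split}
(\hat\epsilon-\bs\cdot\bP)R&=[m-\lambda\bs\cdot(\cB+i\cE)]L,\\
(\hat\epsilon+\bs\cdot\bP)L&=[m-\lambda\bs\cdot(\cB-i\cE)]R.
\end{split}
\label{chiral}
\ee
We take the $z$ axis along an arbitrary unit vector $\vn$ and pass to the coordinates $(\tau,x,y,z)$. From now on, $\partial_z$ and a prime denote the derivative at fixed $\tau$, which is the derivative along a light ray. Then
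\be
\hat\epsilon=i\hbar\partial_\tau-e\Phi,\qquad P\equiv\hat\epsilon+\Pi_z=-i\hbar\partial_z-e(\Phi+A_z),
\ee
so $P$ contains no derivative with respect to $\tau$. We define
\be
\begin{gathered}
\bp=(\Pi_x,\Pi_y,0),\qquad \vk=\bp-m\vn,\qquad b=\mathcal B_z,\qquad q=\mathcal E_z,\\
\vu=\cB_\perp+\vn\times\cE,\qquad \vw=\cB_\perp-\vn\times\cE,\qquad \vf=e(\vE_\perp-\vn\times\vB).
\end{gathered}
\label{defs}
\ee
The vectors $\vu,\vw,\vf$ are orthogonal to $\vn$, and
\be
[\pi_x,\pi_y]=i\hbar eB_z,\qquad [\bp,P]=-i\hbar\vf,\qquad m\vu=G\,\vn\times\vf+\frac\eta2\vf .
\label{comm}
\ee
Now regroup the four components into $\varphi=\sqrt2\,(R_1,L_2)$ and $\chi=\sqrt2\,(-L_1,R_2)$. In the notation $V_\pm=V_x\pm iV_y$, we have $(\cB\pm i\cE)_\pm=u_\pm$ and $(\cB\mp i\cE)_\pm=w_\pm$. The four equations (\ref{chiral}) are therefore identical to
\be
(P-\lambda\bs\cdot\vu)\chi=Q\varphi,\qquad (2\hat\epsilon-P+\lambda\bs\cdot\vw)\varphi=Q^\dagger\chi,
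\label{system}
\ee
where
\be
Q=\bs\cdot\vK+\lambda b,\qquad \vK=\vk-i\lambda q\,\vn .
\ee
The Dirac current satisfies $j^0+j^z=\varphi^\dagger\varphi$. Hence $\int\varphi^\dagger\varphi\,d^3r$ at fixed $\tau$ is the conserved probability. The averages in Eq.~(\ref{main}) are taken with $\varphi$.

The first of Eqs.~(\ref{system}) is an ordinary differential equation along each ray. Its boundary conditions follow from the fact that $\psi$ is rapidly decreasing on every plane $\tau=\mathrm{const}$. On the part of the plane where $|t|$ is bounded, this holds because the Dirac evolution preserves rapid decrease. For large positive or negative $t$, $\psi$ coincides with a free solution with rapidly decreasing momentum amplitudes. On the plane, such a solution is a Fourier integral over $\mathbf p_\perp$ and $P=p_z\pm\epsilon$, and $p_z=(P^2-m^2-\mathbf p_\perp^2)/(2P)$. Since $|p_z|\to\infty$ as $P\to0$, the Fourier amplitude vanishes at $P=0$ with all its derivatives. It is thus smooth and rapidly decreasing in $(\mathbf p_\perp,P)$, and so is its Fourier transform.

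We may therefore integrate the equation for $\chi$ from either end of the ray. The mean of the two results is $\chi=\mathcal GQ\varphi$, where $\mathcal G$ acts on $z$ only and has the kernel
\be
\mathcal G(z_1,z_2)=\frac{i}{2\hbar}\,\mathrm{sgn}(z_1-z_2)\exp\left[\frac{ie}{\hbar}\int_{z_2}^{z_1}(\Phi+A_z)\,dz\right]W(z_1,z_2).
\label{kernel}
\ee
Here $W$ is the path-ordered exponential
\be
W(z_1,z_2)=\mathcal P\exp\left[\frac i2\int_{z_2}^{z_1}\bs\cdot\vu\,dz\right]=W_0+i\bs\cdot\mathbf W .
\label{W}
\ee
It is an $SU(2)$ matrix, so $W_0$ and $\mathbf W$ are real, and it does not depend on $\hbar$. We write
\be
\mathcal G=X+\lambda\bs\cdot\vY .
\ee
The kernels of $X$ and $\vY$ are given by Eq.~(\ref{kernel}) with $W$ replaced by $W_0$ and by $i\mathbf W/\lambda$. They are bounded, and they are Hermitian because $W(z_2,z_1)=W(z_1,z_2)^\dagger$. All matrix elements used below therefore exist between rapidly decreasing functions.

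The second of Eqs.~(\ref{system}) now takes the Schr\"odinger form
\be
i\hbar\partial_\tau\varphi=H\varphi,\qquad H=e\Phi+\frac12\left(P-\lambda\bs\cdot\vw+Q^\dagger\mathcal GQ\right).
\label{Schr}
\ee
We multiply out $Q^\dagger\mathcal GQ$, keeping the order of the orbital operators and using
\[
\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ijl}\sigma_l,\qquad
\sigma_i\sigma_l\sigma_j=i\epsilon_{ilj}+\delta_{il}\sigma_j-\delta_{ij}\sigma_l+\delta_{lj}\sigma_i .
\]
The result is $H=H_0+\lambda\bs\cdot\hat\bO$, with
\be
\begin{split}
H_0=e\Phi+\frac12\Big[&P+K_j^\dagger XK_j+i\lambda(\vK^\dagger\times\vY)\cdot\vK\\
&+\lambda^2\left(bXb+b\,\vY\cdot\vK+\vK^\dagger\cdot\vY\,b\right)\Big]
\end{split}
\label{H0}
\ee
and
\be
\begin{split}
\hat\bO=-\frac\vw2&+\frac{i}{2\lambda}\vK^\dagger\times X\vK+\frac12\left(bX\vK+\vK^\dagger Xb\right)\\
&+\frac12\left[(\vK^\dagger\cdot\vY)\vK+\vK^\dagger(\vY\cdot\vK)-K_j^\dagger\vY K_j\right]\\
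&+\frac{i\lambda}2\left(b\,\vY\times\vK+\vK^\dagger\times\vY\,b\right)+\frac{\lambda^2}2\,b\vY b .
\end{split}
\label{exact}
\ee
Both operators are Hermitian and commute with $\bs$. Hence $(i/\hbar)[H,\bs]=\hat\bO\times\bs$, which proves Eq.~(\ref{main}). Equations (\ref{main}) and (\ref{exact}) are the exact quantum T-BMT equation with the EDM. We have not used the constancy of $G$ and $\eta$, so an oscillating EDM is covered as well.

The meaning of $\bs$ is seen from a free positive-energy wave with rest frame spinor $\varphi_0$. For it, $R,L\propto(\epsilon+m\pm\bs\cdot\mathbf p)\varphi_0$, and
\be
\varphi\propto\left[P+m-i\bs\cdot(\bp\times\vn)\right]\varphi_0 .
\label{Melosh}
\ee
So $\bs$ is the rest frame spin turned about $\bp\times\vn$ through the angle $\theta$, where $\tan(\theta/2)=|\bp|/(P+m)$. This is the Melosh rotation \cite{Melosh}. For early and late $\tau$ the whole plane is free of fields, and conservation of the norm makes the rapidly decreasing solution of Eq.~(\ref{Schr}) unique. Equations (\ref{Schr})--(\ref{Melosh}) thus determine exactly the ordinary polarization of the outgoing particle from the incoming state.

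We turn to the expansion of $\hat\bO$ in $\hbar$. Consider an operator $Z$ whose kernel is Eq.~(\ref{kernel}) with $W$ replaced by a smooth amplitude $\mathcal Z(z,\xi)$, where $z_{1,2}=z\pm\xi$. For $P\ne0$, its Weyl symbol in $z$ and $P$, denoted by the same letter, is
\be
\begin{split}
Z(z,P)&=\frac{i}{2\lambda}\int d\xi\,\mathrm{sgn}\,\xi\;e^{-iP\xi/\lambda-0|\xi|}\,\mathcal Z(z,\xi)\\
&=\sum_{j=0}^{J-1}\frac{(-i\lambda)^j}{P^{j+1}}\,\partial_\xi^j\mathcal Z(z,0)+\rho_J .
\end{split}
\label{symbol}
\ee
The second line follows from integration by parts, which also gives
\be
|\rho_J|\le\frac{\lambda^J}{|P|^{J+1}}\left(|\partial_\xi^J\mathcal Z(z,0)|+\frac12\int|\partial_\xi^{J+1}\mathcal Z|\,d\xi\right).
\ee
All our amplitudes are constant at large $|\xi|$, so this bound is finite. The expansion is therefore asymptotic to every order for $P\neq0$. On a classical trajectory, $P=\epsilon+p_z$ is always positive.

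The amplitude of $\mathcal G$ equals unity at $\xi=0$ and obeys
\[
\partial_\xi W=\frac i2\left[\bs\cdot\vu(z+\xi)\,W+W\,\bs\cdot\vu(z-\xi)\right].
\]
Its first three derivatives at $\xi=0$ are $i\bs\cdot\vu$, $-\vu^2$ and $i\bs\cdot(\vu''+2\vu\times\vu'-\vu^2\vu)$. Also, $W_0$ is even in $\xi$ and $\mathbf W$ is odd. Up to terms of order $\lambda^4$, we obtain
\be
X=\frac1P+\lambda^2\frac{\vu^2}{P^3},\qquad \vY=\frac{\vu}{P^2}+\lambda^2\vY_2,\qquad
\vY_2=\frac{\vu^2\vu-\vu''-2\vu\times\vu'}{P^4}.
\label{XY}
\ee

Let $g$ be a function of the coordinates, and let $\vD Z=(i/\hbar)[\vk,Z]$, so that $D_z=0$. By Eq.~(\ref{kernel}), the operators $gZ$, $Zg$ and $\vD Z$ have the amplitudes
\be
g(z+\xi)\mathcal Z,\qquad g(z-\xi)\mathcal Z,\qquad \left(\nabla_\perp+\frac1{2i\lambda}\int_{z-\xi}^{z+\xi}\vf\,dz\right)\mathcal Z .
\label{amplitudes}
\ee
A factor $\xi$ in an amplitude acts on the symbol as $i\lambda\partial_P$. In particular,
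\be
\vD=\nabla_\perp+\vf\,\partial_P-\frac{\lambda^2}6\vf''\partial_P^3+O(\lambda^4).
\label{D}
\ee
The transverse momenta are ordered with anticommutators, $A\circ Z=(AZ+ZA)/2$. By means of
\be
k_iZ=k_i\circ Z-i\lambda D_iZ,\qquad Zk_i=k_i\circ Z+i\lambda D_iZ,
\label{leftright}
\ee
each component of $\hat\bO$ is brought to the form $Z+\pi_i\circ Z_i+\pi_i\circ(\pi_j\circ Z_{ij})$ with $Z_{ij}=Z_{ji}$. This form is unique, since commutators with $x$ and $y$ recover its coefficients. We define its symbol as $Z+\pi_iZ_i+\pi_i\pi_jZ_{ij}$. The symbol is gauge invariant, and it is real for a Hermitian operator. The quantity $\bO$ in Eq.~(\ref{series}) is the symbol of $\hat\bO$.

The absence of odd orders can now be read off. In Eqs.~(\ref{exact}), (\ref{amplitudes}) and (\ref{leftright}), in the commutators (\ref{comm}), in the sum (\ref{symbol}), and in the amplitudes of $X$ and $\vY$, the quantities $i$ and $\lambda$ occur only through powers of $i\lambda$. Hence $\bO$ is a series in $i\lambda$ with real coefficients. Since $\bO$ is itself real, only even powers occur. The same argument applies to $H_0$.

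We next calculate the first two terms. Left and right multiplications commute, so the map $Z\mapsto k_iZk_j$ is half the anticommutator of the corresponding operations (\ref{leftright}). With Eq.~(\ref{comm}), this gives the exact rules
\be
\begin{split}
\frac12(k_iZk_j+k_jZk_i)&\to k_ik_jZ+\frac{\lambda^2}2(D_iD_j+D_jD_i)Z,\\
\frac{i}{2\lambda}\,\vk\times Z\vk&\to-\vk\times\vD Z-e\vn\,(B_z\circ Z),
\end{split}
\label{rules1}
\ee
where the arrow denotes passage to the symbol. Equations (\ref{amplitudes}) and (\ref{leftright}) also give
\be
\begin{split}
g\circ Z&\to gZ-\frac{\lambda^2}2g''\partial_P^2Z+O(\lambda^4),\\
\frac12(gZ\vk+\vk Zg)&\to\vk\,(g\circ Z)-\lambda^2\vD(g'\partial_PZ)+O(\lambda^4),\\
gZ\vk-\vk Zg&\to2i\lambda\left[\vk\,g'\partial_PZ+\vD(gZ)\right]+O(\lambda^3),\\
qZb-bZq&\to2i\lambda(bq'-qb')\partial_PZ+O(\lambda^3).
\end{split}
\label{rules2}
\ee
It is convenient to put
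\be
\begin{gathered}
\vh=b\vk+q\,\vk\times\vn-eB_z\vn,\qquad \mathcal M\vY=\vk(\vk\cdot\vY)-\frac12\vk^2\vY,\\
\mathcal D\vY=\frac12\left[\vD(\vD\cdot\vY)+D_j\vD Y_j-D_jD_j\vY\right].
\end{gathered}
\ee
We substitute $\vK=\vk-i\lambda q\vn$ into Eq.~(\ref{exact}), apply these rules, and note that $Y_z=O(\lambda^2)$. Up to $O(\lambda^4)$, the three lines of Eq.~(\ref{exact}) have the respective symbols
\begin{align}
&-\frac\vw2-\vk\times\vD X+\vh X\nonumber\\
&\qquad+\lambda^2\left[-\frac{\vh''}{P^3}+\vD\frac{b'}{P^2}-\vn\times\vD\frac{q'}{P^2}+\frac{bq'-qb'}{P^2}\,\vn\right],\label{line1}\\
&\mathcal M\vY+\lambda^2\left[\mathcal D\vY-\vn\,\vD\cdot(q\vY)-\frac{q^2}2\vY+\frac{2q'}{P^3}\,\vk\times(\vn\times\vu)\right],\label{line2}\\
&\lambda^2\left[\vD\times(b\vY)-bq\,\vn\times\vY+\frac{b^2}2\vY-\frac{2b'}{P^3}\,\vk\times\vu\right].\label{line3}
\end{align}
Primes are taken at fixed $\vk$. Equations (\ref{XY}) and (\ref{D}) give
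\[
\vD X=-\frac{\vf}{P^2}+\lambda^2\left(\frac{\vf''}{P^4}+\vD\frac{\vu^2}{P^3}\right)+O(\lambda^4).
\]
Adding the three lines, we arrive at
\be
\bO_0=\frac{\vh}{P}+\frac{\vk\times\vf+\mathcal M\vu}{P^2}-\frac\vw2
\label{Omega0}
\ee
and
\be
\begin{split}
\bO_2={}&\mathcal M\vY_2+\mathcal L\frac{\vu}{P^2}+\frac{\vu^2\vh-\vh''}{P^3}-\vk\times\left(\frac{\vf''}{P^4}+\vD\frac{\vu^2}{P^3}\right)\\
&+\frac{2\vk\times(q'\vn\times\vu-b'\vu)}{P^3}+\vD\frac{b'}{P^2}-\vn\times\vD\frac{q'}{P^2}+\frac{bq'-qb'}{P^2}\,\vn .
\end{split}
\label{Omega2}
\ee
In this formula $\vD=\nabla_\perp+\vf\partial_P$, and
\be
\mathcal L\vY=\mathcal D\vY+\vD\times(b\vY)-\vn\,\vD\cdot(q\vY)+\frac{b^2-q^2}2\vY-bq\,\vn\times\vY .
\ee
Equation (\ref{Omega2}) is the complete leading quantum correction to the angular velocity. It is of order $\hbar^3$ in the Hamiltonian and holds at any velocity. It contains second derivatives of the fields, products of a field and a gradient, and cubic terms, including the mixed MDM-EDM contributions. Any higher order follows from Eqs.~(\ref{symbol}) and (\ref{amplitudes}) by differentiation alone.

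It remains to identify $\bO_0$ with Eq.~(\ref{classical}). As shown in Ref.~\cite{FS}, that equation is the three-dimensional form of
\be
\frac{dp^\mu}{ds}=\frac emF^{\mu\nu}p_\nu,\qquad
\frac{da^\mu}{ds}=\frac emF^{\mu\nu}a_\nu+T^{\mu\nu}a_\nu-\frac{p^\mu}{m^2}T^{\nu\rho}p_\nu a_\rho .
\label{cov}
\ee
Here $s$ is the proper time, $a^\mu$ is the spin 4-pseudovector, and $T^{\mu\nu}$ is built from $(\cE,\cB)$ as $F^{\mu\nu}$ is built from $(\vE,\vB)$. Let $N=(1,-\vn)$ and $\bar N=(1,\vn)$, and let $\hat x_1,\hat x_2$ be the unit 4-vectors along $x$ and $y$. Then $N\cdot p=P$ and $d\tau/ds=P/m$. The vectors
\be
l_i=\hat x_i+\frac{\pi_i}PN\quad(i=1,2),\qquad l_3=\frac pm-\frac mPN
\ee
are orthonormal and orthogonal to $p$. In this light-front basis, $a=S_jl_j$, where $\mathbf S$ is the vector $\bz$ turned by the rotation (\ref{Melosh}) \cite{Melosh}. Write
\[
F(U,V)=F_{\mu\nu}U^\mu V^\nu=U^0\,\vE\cdot\mathbf V-V^0\,\vE\cdot\mathbf U-\vB\cdot(\mathbf U\times\mathbf V),
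\]
and similarly for $T$. Projection of Eq.~(\ref{cov}) on $l_j$ gives $d\mathbf S/d\tau=\boldsymbol\omega\times\mathbf S$, with
\be
\omega_3=\frac{eF(l_1,l_2)+mT(l_1,l_2)}P-l_1\cdot\frac{dl_2}{d\tau}
\ee
and its cyclic permutations. Since $N\cdot l_1=N\cdot l_2=0$, we have $l_1\cdot dl_2/d\tau=0$ and $l_2\cdot dl_3/d\tau=eF(l_2,p)/(mP)$. The definitions (\ref{defs}) give
\[
\begin{gathered}
F(\hat x_1,\hat x_2)=-B_z,\quad eF(\hat x_i,N)=-f_i,\quad T(\hat x_1,\hat x_2)=-b,\quad T(N,\bar N)=2q,\\
T(\hat x_1,N)=-u_y,\quad T(\hat x_2,N)=u_x,\quad T(\hat x_2,\bar N)=-w_x .
\end{gathered}
\]
Using also $ml_3=\pi_i\hat x_i+P\bar N/2+(\bp^2-m^2)N/(2P)$, we find
\be
\begin{split}
\omega_3&=-\frac{eB_z+mb}P+\frac{(\bp\times\vf)_z-m\,\bp\cdot\vu}{P^2},\\
\omega_1&=\frac{b\pi_x+q\pi_y}P+\frac{mf_y+\pi_x(\bp\cdot\vu)-\vk^2u_x/2}{P^2}-\frac{w_x}2 .
\end{split}
\ee
These are the $z$ and $x$ components of Eq.~(\ref{Omega0}). The $y$ component follows by a rotation about $\vn$. Therefore $\boldsymbol\omega=\bO_0$, and the classical limit of Eq.~(\ref{exact}) is the equation of Ref.~\cite{FS}.

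The FW counterpart of Eq.~(\ref{exact}) would follow from the Eriksen transformation \cite{Eriksen}. That transformation is exact for stationary fields, but it contains operator square roots that can be evaluated only in special cases. Chiou and Chen \cite{CC} summed the FW series for weak, static and uniform fields. Zhou, Mei and Qiao \cite{ZMQ} gave its one- and two-photon terms for a particle without anomalous moments. Panati, Spohn and Teufel \cite{PST} constructed effective Hamiltonians recursively in $\hbar$ and obtained the T-BMT equation at first order. Barber \cite{Barber} noted that the semiclassical spin-orbit Hamiltonian used for storage rings gains only orbital terms at order $\hbar^2$. Equation (\ref{series}) shows that in the light-front representation this holds at every even order of the Hamiltonian, in arbitrary fields and with the EDM.

Inside the field, the form of a quantum correction depends on the choice of spin operator and ordering, here as in the FW representation. The absence of odd orders has a consequence that is free of this choice. Solve the Heisenberg equations order by order in $\hbar$. The Hamiltonian $H=H_0-(i\lambda)(i\bs)\cdot\hat\bO$, the matrix (\ref{Melosh}), and the product rule for Weyl symbols involve only $i\lambda$ and $i\sigma_j$, with real coefficients. The same is then true of $i$ times the operator of the final rest frame spin. As that product is anti-Hermitian, its terms with $i\sigma_j$ are even in $\hbar$ and its spin-independent terms are odd. For a beam whose initial spin is uncorrelated with its orbital state, it follows that
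\be
\bz_{\rm out}=\left\langle\mathcal R_0+\hbar^2\mathcal R_2+\dots\right\rangle\bz_{\rm in}+\left\langle\hbar\,\mathbf r_1+\hbar^3\mathbf r_3+\dots\right\rangle .
\label{transfer}
\ee
The brackets here denote averaging with the initial orbital Wigner function, and $\mathcal R_0$ is the rotation (\ref{classical}) along the Lorentz trajectory. All odd orders, including the Stern-Gerlach term $\mathbf r_1$, cancel in the difference of runs with opposite initial polarizations. The gradient terms of Refs.~\cite{Good,Metodiev} do not contradict this. They are quadratic in the spin, and for spin $1/2$ a symmetrized product of two spin components does not depend on the polarization.

For an important class of fields, the series (\ref{series}) can be summed. Suppose that the fields depend only on $x$, $y$ and $\tau$. This includes static multipoles and Wien filters with $\vn$ along the beam, and cylindrical deflectors with $\vn$ vertical. The kernel of $\hat\bO$ involves the fields only near the segment joining its two points. The formulas below therefore give its exact matrix elements in any convex region where the fields have the stated form. Now $W=\exp(i\xi\bs\cdot\vu)$, and Eq.~(\ref{symbol}) yields
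\be
X=\frac{P}{P^2-\lambda^2\vu^2},\qquad \vY=\frac{\vu}{P^2-\lambda^2\vu^2}.
\ee
Since $Y_z=0$ and all primed quantities vanish, Eqs.~(\ref{line1})--(\ref{line3}) have no remainders. The exact symbol is a rational function of the momenta, the fields, and their first and second derivatives:
\be
\bO=\vh X-\vk\times\vD X+\mathcal M\vY-\frac\vw2+\lambda^2\mathcal L\vY,\qquad \vD=\nabla_\perp+\vf\partial_P .
\label{summed}
\ee
If in addition $\vf=0$, then $\vu=0$ and $\bO=\bO_0$ \emph{exactly}. This applies to a vertical magnetic field $B(x,y)\vn$ of any profile. It also applies to every constant uniform field, for a suitable $\vn$. Indeed, $F^\mu{}_\nu$ always has a real null eigenvector, because its spinor form is a complex $2\times2$ matrix and so has an eigenvector. Taking this null vector for $N$ gives $f_i=-eF(\hat x_i,N)=0$. A plane wave traveling along $-\vn$ is a third example, for which the exact solution with both moments is known \cite{Chakrabarti}.

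As a check, consider a uniform magnetic field $B\vn$. Then $\lambda b=\mu_aB$ and $\lambda q=-dB$, and a stationary state has $P=\epsilon+p_z$. By Eq.~(\ref{Schr}), $\epsilon^2-p_z^2$ is an eigenvalue of
\[
Q^\dagger Q=m^2+(\bs\cdot\bp)^2+\lambda^2(b^2+q^2)+2\lambda\bs\cdot(b\vk+q\,\vk\times\vn).
\]
The operators $\sigma_z$, $\bs\cdot\bp$ and $\bs\cdot(\bp\times\vn)$ anticommute. The last two have the same square, with eigenvalues $p_\perp^2=2\hbar|eB|j$, $j=0,1,\dots$. For $j\ge1$ we obtain
\be
\epsilon^2=m^2+p_z^2+p_\perp^2+(\mu_a^2+d^2)B^2\pm2B\sqrt{\mu_a^2m^2+(\mu_a^2+d^2)p_\perp^2}\,.
\ee
At $d=0$ this is the known exact spectrum $\epsilon^2=p_z^2+\big(\sqrt{m^2+p_\perp^2}\pm\mu_aB\big)^2$ \cite{TBZ}.

In a storage ring, the spin is referred to axes that follow the design orbit. Take $\vn$ vertical and let $\ve_1=(\cos\vartheta,\sin\vartheta,0)$ and $\ve_2=\vn\times\ve_1$, with $\vartheta(x,y)$ chosen so that $\ve_2$ is tangent to the orbit. The spinor in these axes is $V^\dagger\varphi$, where $V=\exp(-i\sigma_z\vartheta/2)$. The matrix $V$ commutes with $P$ and $\hat\epsilon$, and
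\[
V^\dagger(\bs\cdot\ve_i)V=\sigma_i,\qquad V^\dagger\bp V=\bp-\lambda\sigma_z\nabla\vartheta .
\]
We write $\bs\cdot\bp=[(\bs\cdot\ve_i)(\ve_i)_j]\circ\pi_j$. The term with $\nabla\vartheta$ then drops out, because $\sigma_z$ anticommutes with $\sigma_1$ and $\sigma_2$:
\be
V^\dagger(\bs\cdot\bp)V=\sigma_1\tilde\pi_1+\sigma_2\tilde\pi_2,\qquad \tilde\pi_i=\frac12(\ve_i\cdot\bp+\bp\cdot\ve_i).
\ee
Equations (\ref{system}) keep their form. Consequently, the exact angular velocity relative to the design orbit is again Eq.~(\ref{exact}), with $\pi_i$ replaced by $\tilde\pi_i$ and all vectors resolved along $\ve_1,\ve_2,\vn$.

Its classical limit is $\bO_0-\vn\,d\vartheta/d\tau$. On the design orbit in the fields $\vE=E\ve_1$ and $\vB=B\vn$, we have $\bp=p\ve_2$, $P=\epsilon$ and $d\vartheta/d\tau=-e(E+vB)/p$. Equation (\ref{Omega0}) then gives
\be
\bO_0-\vn\frac{d\vartheta}{d\tau}=-\frac em\left\{\left[GB+\Big(G-\frac1{\gamma^2-1}\Big)vE\right]\vn_*+\frac\eta2(E+vB)\,\ve_1\right\},
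\ee
where $\vn_*=\vn/\gamma-v\ve_2$ is the image of $\vn$ under the rotation (\ref{Melosh}). This is the storage ring formula of Ref.~\cite{FS}.

The size of the correction can be estimated from Eq.~(\ref{Omega2}). Let $F$ be the typical field strength, and let $\ell$ be the smaller of $m/|eF|$ and the length over which the field varies. For $G$ and $\gamma$ of order one, each term of $\lambda^2\bO_2$ is at most of order $(eF/m)(\hbar/m\ell)^2$. For a proton and $\ell=1$~cm, the last factor is about $4\times10^{-28}$, whereas $d=10^{-29}\,e\,$cm corresponds to $\eta\approx2\times10^{-15}$. The quantum gradient terms in the angular velocity, left open in Ref.~\cite{Metodiev}, are thus far below such a signal. Radiation and the polarizabilities of a composite particle lie outside Eq.~(\ref{DP}) and are not treated here.

In summary, we have derived the exact equation of spin precession for a Dirac-Pauli particle with an anomalous MDM and an EDM in arbitrary electromagnetic fields. The generalized T-BMT equation is its zeroth order in $\hbar$. All odd orders of the angular velocity vanish, the second order has been found completely, and the whole series has been summed for fields that are constant along a family of parallel light rays. The same exact equation describes the spin motion relative to the design orbit of a storage ring.

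\end{document}
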